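# Saddle order and quasi-saddle spectra of glass-forming models in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Kob–Andersen mixture suggested that the order of the saddle nearest to an equilibrium configuration vanishes at the mode-coupling temperature $T_c$, and that true saddles and quasi-saddles have the same density of states. We test both statements rigorously for large systems. In the mixture with an arbitrarily small hard core and an arbitrarily small pinned fraction, the saddle order is extensive at every temperature and true saddles are exponentially rare. On an arbitrarily weak random substrate the two densities of states differ. The first statement can also fail in mean-field models, where mode-coupling theory is exact and the modes are delocalized. In some of them over 5% of the modes of the nearest saddle are unstable at $T_c$. In others the order vanishes at an arbitrarily small fraction of $T_c$, at a temperature that we locate to within 10%.

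## I. Introduction

The slowing down of supercooled liquids is often described, following Goldstein [1], through the stationary points of the potential energy $V$. A saddle is assigned to an equilibrium configuration by minimizing $W=|\nabla V|^2$ [2,3]. The search ends at a true saddle if $W=0$, and at a quasi-saddle otherwise. The number of negative Hessian eigenvalues there is the saddle order. Sampoli et al. [4] studied 256 particles of the Kob–Andersen mixture in this way. They concluded that the order vanishes at $T_c$, and that both kinds of saddle have the same density of states (DOS).

Both conclusions have been questioned. Simulations and heuristic arguments based on local excitations indicate that the order stays positive below $T_c$ [5–7] and depends on the algorithm [8]. The most complete study is by Coslovich et al. [9]. They found numerically that the two DOS differ at low frequency, that localized unstable modes survive below $T_c$, and that the *delocalized* ones disappear near $T_c$. This last finding agrees with the replica calculation of Cavagna, Giardina and Parisi [10] for the pure spherical $p$-spin model, where the order of the closest saddle vanishes at $T_c$. To our knowledge none of these statements has been proved.

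Here we take two steps. First, we prove that the order is extensive and that the two DOS differ in the randomly pinned mixture, whose saddles were studied numerically in [11]. Second, we prove that the vanishing of the order at $T_c$ is not a general law even for delocalized modes. For this we use mixed spherical models. The temperature that enters is the state-following temperature, found by Folena et al. [12] in gradient descent on $V$.

## II. Models and searches

### A. The mixture

We take $N$ particles, at least half of type $A$, in a periodic cube of volume $\Omega=N/\rho$. The pair potentials $\phi$ are the tapered Lennard-Jones potentials of [4]. They are $C^2$ and vanish beyond $2.56$, and $\phi_{AA}=4(r^{-12}-r^{-6})$ for $r<2.4$.

We add a core of arbitrarily small radius $r_0\le1/4$, with $\rho r_0^3\le1/50$. The core term is infinite for $r\le r_0$. Beyond $r_0$ it is smooth and nonnegative, equals $(r-r_0)^{-12}$ near $r_0$, and vanishes for $r\ge1.05\,r_0$.

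A configuration $X$ is drawn from the canonical ensemble at temperature $T$. Each particle is then pinned independently with probability $c\in(0,1)$. During the search the mobile particles may also feel a weak substrate

$$u(x)=\sum_j\chi(x-j)\,a_j\cdot(x-j).$$

Here $j$ runs over a cubic grid with spacing between $r_0/5$ and $r_0/4$. The smooth function $\chi$ equals 1 for $|x|\le r_0/4$ and 0 for $|x|\ge r_0/2$. The $a_j$ are independent and uniform in $[-w,w]^3$, and $w=0$ is allowed unless stated otherwise.

Let $g_i$ be the energy gradient for mobile particle $i$, let $W=\sum_i|g_i|^2$, and let $H$ be the Hessian in the mobile coordinates. A *search* is a continuous path from $X$ that avoids the cores, together with an end point, which is a limit point if the path is infinite. We require one property. A particle that stays out of range of all other mobile particles never increases its own $|g_i|$, and ends at a stationary point of $|g_i|^2$. Steepest descent on $W$, run for infinite time, has this property because such a particle decouples.

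### B. The mean-field models

Let $V(x)$ be the centered Gaussian polynomial on $\mathbb R^N$ with covariance $N\xi(x\cdot x'/N)$, restricted to the sphere $|x|^2=N$. The polynomial $\xi(q)=\sum_{p\ge2}c_pq^p$ has nonnegative coefficients and degree at least 3. It is called pure if it has a single term. Put $\xi_1=\xi'(1)$, $\xi_2=\xi''(1)$, $q_*=(1-\xi_1/\xi_2)^{1/2}$, and

$$T_c^2=\sup_{0<q<1}\frac{(1-q)\xi'(q)}q,\qquad T_K^2=\sup_{0<q<1}\frac{\xi(q)}{-q-\ln(1-q)},\qquad T_s=\frac{\xi'(q_*)}{\sqrt{\xi_2-\xi_1}} .$$

These are the mode-coupling, static and state-following temperatures [12–14]. We always assume $T=1/\beta>T_K$.

With $\mu=-x\cdot\nabla V/N$, the gradient on the sphere is $g=\nabla V+\mu x$. The Hessian is $\nabla^2V+\mu$, restricted to the tangent space. As in numerical work we allow a tolerance: an *$\varepsilon$-saddle* is a point with $|g|^2\le\varepsilon N$. A *nearest* one maximizes the overlap $q=x\cdot X/N$ with the equilibrium configuration $X$. The limit $N\to\infty$ is taken at fixed, arbitrarily small $\varepsilon$.

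We call an event *overwhelming* if it fails with probability exponentially small in $N$. Three known facts are used.

* **(F1)** Overwhelmingly, the $k$-th derivative of $V$ has operator norm at most $CN^{1-k/2}$ on the ball $|x|^2\le N$, for $k\le3$ [15].
* **(F2)** Overwhelmingly, the spectral distribution of $\nabla^2V(x)$ is as close as desired to the semicircle of radius $2\sqrt{\xi_2}$, at all points of the sphere at once [15]. Indeed, a deviation at one point has probability $e^{-\mathrm{const}\,N^2}$, and by (F1) a net of $e^{CN}$ points suffices.
* **(F3)** For $T>T_K$ the partition function satisfies $N^{-1}\ln(Z/\mathbb EZ)\to0$ in probability [14].

By (F2), a point with $y=\mu/\sqrt{\xi_2}$ has order $(n(y)+o(1))N$. Here $n(y)$ is the mass below $-y$ of the semicircle law on $[-2,2]$.

We also use planting [16]. Replacing $Z$ by $\mathbb EZ$ in the joint law of $(V,X)$ makes $X$ uniform and gives

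$$V(x)=U(x)-\beta N\xi(x\cdot X/N),\tag{1}$$

where $U$ has the original law of $V$ and is independent of $X$. An event of planted probability at most $e^{-2\gamma N}$ has true probability at most $e^{-\gamma N}+\mathbb P(Z<e^{-\gamma N}\mathbb EZ)$. This tends to zero by (F3), so it suffices to prove overwhelming statements for (1). The added term changes $\nabla^2V$ by rank one, so the order is still given by $n(y)$.

## III. Analysis of the results

### A. Saddle order and quasi-saddles in the mixture

**Theorem 1.** *There are positive constants $\kappa_0,\Delta,M,W_0,w_0$, depending only on $\rho$ and the potentials, with the following property. Let $T>0$, $0<c<1$, $0\le w\le w_0$ and*

$$\kappa=\kappa_0\,c^M(1-c)\,e^{-\Delta/T}.$$

*For large $N$, with probability at least $1-2e^{-\kappa N/4}$, the end point of every search has at least $\kappa N$ negative eigenvalues, at least $\kappa N$ zero eigenvalues, and $W\ge W_0\kappa N$.*

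Thus the order per particle vanishes at no positive temperature, and a true saddle is found with exponentially small probability. The single inflection mode seen in small samples [4,5] becomes an extensive number of them.

The proof is a rare-region argument that makes the independent-subsystem picture of [5] exact. It starts from two one-particle traps.

**Lemma 1.** *There are two arrangements, S and Q, of at most four pinned $A$ particles within distance $1.2$ of the origin, with the following property. For each there are closed balls $B'\subset B$ about the origin, of radius below $0.1$, such that a mobile $A$ particle has $\max_{B'}|g|<\min_{\partial B}|g|$. Throughout $B$, its Hessian has two negative eigenvalues for S, and $g\ne0$ for Q. These properties persist for small displacements of the pinned particles and small $w$.*

*Proof.* For S, pin particles at $(\pm1,0,0)$. The origin is stationary, with Hessian $\mathrm{diag}(912,-48,-48)$. It is therefore an isolated zero of $g$, and small balls work.

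For Q, write the potential as $f(d)=4(d^{-6}-d^{-3})$ in the squared distance $d$. Its minimum is at $d_m=2^{1/3}$, and $k=f''(d_m)>0$. Fix a small $t>0$ and choose $d_1$ near $d_m$ with $f'(d_1)=-2t^2k$. Pin particles at

$$(\pm\sqrt{d_1},0,0),\qquad(0,\pm\sqrt{d_m+\delta-t^2},\,t),\qquad\delta\ge0 .$$

The energy of the mobile particle is even in $x_1$ and in $x_2$. Its second derivatives in these directions are close to $8d_mk>0$. All zeros of $g$ in a small ball $B$ therefore lie on the $x_3$ axis. On that axis the choice of $d_1$ cancels the linear term, and

$$g_3=-4tk\delta-\big(12tk+8t^3f'''(d_m)\big)x_3^2+O(|x_3|^3+|x_3|\delta+\delta^2).$$

The bracket is positive for small $t$. For $\delta=0$ the origin is thus the only zero in $B$, and we can fix $B'$. For small $\delta>0$ there is no zero in $B$, while the inequality between $B'$ and $\partial B$ survives. All the conditions are open in the $C^2$ norm. ∎

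*Proof of Theorem 1.* **Cages.** A cube of side 16 is a *cage* if its only contents are the following $A$ particles, in coordinates about its center.

* A pinned particle within $r_0/50$ of each site of $1.1\,r_0\mathbb Z^3$ with radius between 4 and 5.
* The pinned particles of S or Q, within the tolerance of Lemma 1.
* One mobile particle in $B'$.

The pinned particles are more than $1.05\,r_0$ apart. Every point of the sphere of radius $4.5$ lies within $(1.1\sqrt3/2+0.02)r_0<r_0$ of one of them, so no mobile particle can cross that sphere.

While it is in $B$, the caged particle is out of range of the shell and of all other mobile particles. Its $|g|$ does not increase, so it never reaches $\partial B$. It contributes a separate $3\times3$ block $H_i$ to the final Hessian.

In an S cage this block has two negative eigenvalues. In a Q cage $|g_i|^2\ge W_0>0$, and stationarity of $|g_i|^2$ gives $H_ig_i=0$, so the block has a zero eigenvalue. It remains to count the cages.

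**Abundance.** Because of the core, a cube holds at most $K$ particles. There is also a constant $E$ such that inserting a particle costs at least $-E$, and costs at most $E$ if it is placed $1.05\,r_0$ or more from all others.

Choose $2\lfloor bN\rfloor$ disjoint cubes. Take the constant $b$ so small that they hold at most $N/4$ particles and cover at most half the box. Reveal their contents one at a time.

Suppose that $m$ particles of type $A$ and $m'$ of type $B$ remain unrevealed before cube $j$. Then $m\ge N/4$. Let $Z(l,l')$ be the configuration integral, including the factor $1/(l!\,l'!)$, for $l$ particles $A$ and $l'$ particles $B$ outside the first $j$ cubes, in the field of the revealed particles.

The volume available for insertion at cost at most $E$ exceeds $\Omega/2-\frac{4\pi}3(1.05r_0)^3N>\Omega/4$. Hence

$$\tfrac14\Omega e^{-E/T}\le\frac{(l+1)Z(l+1,l')}{Z(l,l')}\le\Omega e^{E/T},\tag{2}$$

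and likewise for $l'$.

The weight of having $i$ particles $A$ and $i'$ particles $B$ in cube $j$ is at most $(16^3e^{E/T})^{i+i'}Z(m-i,m'-i')$, with $i+i'\le K$. A cage with $M'$ particles does not interact with anything outside its cube. Its positions therefore have weight at least $\mathrm{const}\cdot e^{-M'E/T}Z(m-M',m')$.

At most $K+M'$ applications of (2) compare these weights. The lower bound in (2) is used with $l+1,l'+1\le N$, and the upper bound only with $l\ge m-M'\ge N/8$. Each step thus costs a factor $\mathrm{const}\cdot e^{E/T}$.

The pinning marks are independent of the positions. Whatever was revealed earlier, cube $j$ is therefore a cage of a prescribed type with probability at least $p=p_0c^M(1-c)e^{-\Delta/T}$.

Prescribe S for the odd cubes and Q for the even ones. Each count dominates a binomial variable of mean $p\lfloor bN\rfloor$, which is at least $2\kappa N$ for suitable $\kappa_0$. Chernoff's bound completes the proof. ∎

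### B. Spectral densities of true saddles and quasi-saddles

By Theorem 1 the DOS of the sampled quasi-saddles has an atom at zero, of weight at least $\kappa/3$. True saddles cannot have such an atom, however they are found.

**Theorem 2.** *Let $0<w\le1/2$ and $e_0<\infty$. There is a constant $C$, independent of $N$, such that the following holds with probability at least $1-e^{-N}$. For all $0<\eta<1$, every true saddle with pair energy at most $e_0N$ has at most $CN/\ln(1/\eta)$ eigenvalues in $[-\eta,\eta]$.*

*Proof.* Fix the pinned particles. Assign each mobile particle to its nearest grid site. This gives a pattern of empty, $A$ and $B$ sites, and there are at most $e^{C_1N}$ patterns.

Fix a pattern and the coefficients $a_j$ at its empty sites. The coefficient at an occupied site adds exactly $a_j$ to the gradient of its own particle. It does not affect $H$, and because of the core it affects no other particle. Stationarity therefore reads $F(x)=-a$, where $a$ collects the occupied coefficients and $F$ is a $C^1$ map with Jacobian $H$, independent of $a$.

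The domain has volume at most 1, and the density of $a$ is at most $(2w)^{-3N}$. By the area formula, the mean number of solutions with $|\det H|\le e^{-LN}$ is at most $(2w)^{-3N}e^{-LN}$. Take $L=C_1+1-3\ln(2w)$ and sum over patterns. With probability at least $1-e^{-N}$, all true saddles then have $|\det H|>e^{-LN}$.

A row of $H$ belonging to particle $i$ has boundedly many nonzero entries. Each is at most $\mathrm{const}\cdot(1+\sum_l\phi_+(r_{il}))^2$ in modulus, where $\phi_+$ is the positive part. The sum of $\phi_+$ over all pairs is at most $(e_0+\mathrm{const})N$. Hadamard's inequality then gives

$$\prod_\lambda(1+\lambda^2)\le\prod_r\big(1+(H^2)_{rr}\big)\le e^{2C_2N}.$$

If $k$ eigenvalues lie in $[-\eta,\eta]$, it follows that $e^{-LN}\le\eta^ke^{C_2N}$, which is the claim. ∎

The last step is the familiar route from a determinant bound to logarithmic continuity of a DOS [17]. For $\eta=e^{-2C/\kappa}$, the two kinds of saddle differ by at least $\kappa N/2$ eigenvalues in the fixed window $[-\eta,\eta]$. Their DOS therefore stay apart as $N\to\infty$. The difference has the sign observed in [9].

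### C. Distance of the nearest saddle in mean field

The unstable modes found above are localized. We now turn to the spherical models, where rotational invariance makes the modes delocalized.

**Theorem 3.** *One has $T_s\le T_c$, with equality only for pure models. The following statements hold for all small $\varepsilon$, with probability tending to one.*

*(a) Let $T<T_s$, and let $q_T\in(q_*,1)$ be the unique root of $\xi'(q)\sqrt{1-q^2}=Tq\sqrt{\xi_1}$. Every nearest $\varepsilon$-saddle has order $o(N)$, and its overlap is as close to $q_T$ as desired.*

*(b) Let $T>T_s$. There is $\delta>0$, independent of $\varepsilon$, such that no $\varepsilon$-saddle has overlap above $q_*-\delta$.*

The nearest saddle thus crosses the overlap $q_*$ exactly at $T_s$. For $\xi\propto q^3$ this agrees with the overlaps computed in [10].

For a triple $(q,h,\mu)$ put $G(x)=\nabla U(x)+\mu x-hX$. Call the triple *forbidden* if, for some $\varepsilon>0$, overwhelmingly no point of the sphere has $|G|^2\le\varepsilon N$ and overlap within $\sqrt\varepsilon$ of $q$. A single $\varepsilon$ serves for a neighborhood of any compact set of forbidden triples. By (1), saddles correspond to $h=\beta\xi'(q)$, and $\mu$ is bounded by (F1).

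Set $z=(1-q^2)\xi_2/\xi_1$, so that $q_*$ corresponds to $z=1$. Let $\Lambda(y)$ be the mean of $\ln|y+\lambda|$ under the semicircle law on $[-2,2]$. This function is even and equals $y^2/4-1/2$ for $|y|\le2$. For $y>2$ its derivative is $(y-\sqrt{y^2-4})/2$. In particular $\Lambda(y)\le y^2/4-1/2$ everywhere. Define

$$\Sigma=\frac{1+\ln z}2+\Lambda(y)-I,\qquad I=\frac{h^2(1-q^2)}{2\xi_1}+\frac{(\mu-hq)^2}{2(\xi_1+\xi_2)}.\tag{3}$$

This is the annealed constrained complexity; compare [12]. Huang and Sellke [18] showed how such counts control approximate stationary points. We give a direct argument, in a form that also yields part (b).

**Lemma 2.** *A triple with $\Sigma<0$ is forbidden. This includes $q=1$, where $\Sigma=-\infty$.*

*Proof.* Take $\gamma$ small and $\varepsilon=\gamma^8$. Suppose that a point $x$ as in the definition exists, and put $A=\nabla^2U(x)+\mu$. Consider the tangent vectors $v$ with

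$$|Av|^2+\gamma^2|v|^2\le\gamma^6N,$$

and the corresponding points $x'=\sqrt{1-|v|^2/N}\,x+v$.

We have $|v|\le\gamma^2\sqrt N$. By (F1), $G(x')=G(x)+Av+O(\gamma^4\sqrt N)$. So every $x'$ lies in the set $\mathcal A$ of points with overlap within $\gamma$ of $q$ and $|G|\le(1+C\gamma)\gamma^3\sqrt N$.

The map $v\mapsto x'$ does not decrease area. By (F2), the volume of the ellipsoid of vectors $v$ gives

$$N^{-1}\ln|\mathcal A|\ge\tfrac12\ln(2\pi e\gamma^6)-\tfrac12\big\langle\ln[\xi_2(y+\lambda)^2+\gamma^2]\big\rangle-O(\gamma),$$

where $\langle\cdot\rangle$ is the semicircle average.

At a fixed point of overlap $q$, the vector $G$ is Gaussian. Its tangential part has covariance $\xi_1$ times the identity and squared mean $Nh^2(1-q^2)$. Its radial part is independent, with variance $\xi_1+\xi_2$ and mean $\sqrt N(\mu-hq)$. Multiplying the small-ball probability by the area of the band gives

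$$N^{-1}\ln\mathbb E|\mathcal A|\le\tfrac12\ln[2\pi e(1-q^2+2\gamma)]+\tfrac12\ln(e\gamma^6/\xi_1)-I+O(\gamma).\tag{4}$$

The difference between the two bounds tends to $\Sigma$ as $\gamma\to0$. Markov's inequality finishes the proof. ∎

*Proof of Theorem 3.* Evaluate the supremum defining $T_c$ at $q_*^2$ and apply the Cauchy–Schwarz inequality:

$$T_c^2\ge\frac{\xi_1\xi'(q_*^2)}{\xi_2-\xi_1}\ge\frac{\xi'(q_*)^2}{\xi_2-\xi_1}=T_s^2 .$$

The second inequality is strict unless $\xi$ is pure. For pure $\xi$ both are equalities.

Completing the square in $h$ gives, with a coefficient $J>0$,

$$\Sigma=S(z,y)-J\Big(h-\frac{\mu q}{1+z}\Big)^2,\qquad S=\frac{1+\ln z}2+\Lambda(y)-\frac{zy^2}{2(1+z)} .$$

Differentiation in $y$ shows that $S\le0$ for $z\le1$, as in the trivialization of landscapes by a field [19]. For $z<1$ equality holds only at $y=\pm(1+z)/\sqrt z$. For $z=1$ it holds exactly for $|y|\le2$.

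For $q_*<q<1$ and $h>0$, the only triple not forbidden by Lemma 2 therefore has

$$h=q\sqrt{\xi_1/(1-q^2)},\qquad y=(1+z)/\sqrt z>2.\tag{5}$$

With $h=\beta\xi'(q)$ this requires $T=\Theta(q)$, where $\Theta(q)=\xi'(q)\sqrt{1-q^2}/(q\sqrt{\xi_1})$. Since $q\xi''(q)/\xi'(q)$ is nondecreasing,

$$q\,(\ln\Theta)'=\frac{q\xi''(q)}{\xi'(q)}-\frac1{1-q^2}\le\frac{\xi_2}{\xi_1}-\frac1{1-q^2}<0\qquad(q>q_*).$$

So $\Theta$ decreases strictly from $T_s$ to 0 on $[q_*,1]$.

(a) Fix $q_1\in(q_*,q_T)$ and minimize $V$ over the cap $q\ge q_1$. A minimizer on the boundary would satisfy $G=0$ with bounded $\mu$ and $h$. The sign of the Lagrange multiplier would give

$$h\ge\beta\xi'(q_1)>q_1\sqrt{\xi_1/(1-q_1^2)}.$$

This is forbidden, so the cap contains a true local minimum. The nearest $\varepsilon$-saddle thus lies in the cap, and its triple must be close to (5) with $q=q_T$. Since $y>2$, its order is $o(N)$.

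(b) Now every saddle triple with $q\ge q_*$ is forbidden by Lemma 2, except for

$$q=q_*,\qquad h=\beta\xi'(q_*),\qquad\mu=2h/q_*,$$

where $\Sigma=0$. We show that this triple needs atypical disorder.

Let $R=\nabla U(q_*X)$ and $r_*=\xi'(q_*^2)$. Overwhelmingly, $|R|^2/N$ is close to $r_*$. At a point $x$ of overlap $q_*$,

$$\mathrm{Cov}(\nabla U(x))=\xi_1+\xi_2\frac{xx^{\mathsf T}}N,\qquad\mathrm{Cov}(R,\nabla U(x))=r_*+q_*\xi''(q_*^2)\frac{xX^{\mathsf T}}N .$$

The inverse of the first matrix sends $hX-\mu x$ to $\omega=(h/\xi_1)(X-x/q_*)$. This vector satisfies $\omega\cdot X=0$ and $|\omega|^2/N=T_s^2/(T^2\xi_1)$.

Given $G(x)=0$, the vector $R$ therefore has mean $r_*\omega$, and variance $r_*-r_*^2/\xi_1$ in all but two directions. So $|R|^2/N$ concentrates exponentially at

$$r_*-\frac{r_*^2}{\xi_1}\Big(1-\frac{T_s^2}{T^2}\Big)<r_* .$$

This value changes by $O(\gamma)$ over the overlaps and values of $G$ allowed in $\mathcal A$. Restricting the expectation in (4) to typical $|R|$ thus lowers the exponent by an amount independent of $\gamma$. The last triple is forbidden too, and compactness gives $\delta$. ∎

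### D. Order of the nearest saddle in mean field

**Theorem 4.** *Let $\xi(q)=\zeta(q)+aq^s$, where $a>0$ and $\zeta$ is zero or any model of Sec. II B. As $s\to\infty$,*

$$T_K\to T_K(\zeta),\qquad T_c\to\max\{T_c(\zeta),\sqrt{a/e}\},\qquad T_s\to\sqrt{a/e}.\tag{6}$$

*There is $s_0(\zeta,a)$ such that the following holds for $s\ge s_0$, $T>T_K$ and all small $\varepsilon$, with probability tending to one.*

*(a) If $T\ge\frac23\sqrt a$, every nearest $\varepsilon$-saddle has order at least $\kappa_1N$, where $\kappa_1>0$ is an absolute constant.*

*(b) If $T\ge2\sqrt a$, that order is at least $0.05\,N$.*

The bounds do not depend on $\varepsilon$, so they are not an effect of the tolerance. Three cases show what they mean.

1. Take $\xi=q^3+q^s/6$ with $s$ large. Then $T_c\simeq0.866$ and $T_K\simeq0.829>2\sqrt a$. At least 5% of the modes are unstable throughout the liquid phase, at and below $T_c$ included. In the fit of [4] this fraction is reached only above $3T_c$.
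2. Take $\zeta=q^p$ and $a<1$, with $p$ and then $s$ large. Then $T_K\to0$ and $T_c\to e^{-1/2}$. The order per degree of freedom is zero for $T_K<T<T_s$, and positive above $\frac23\sqrt a<1.1\,T_s$. The ratio $T_s/T_c\simeq\sqrt a$ can be made arbitrarily small.
3. Take $\zeta=0$, so that $T_s=T_c$. This proves the transition predicted in [10] for pure models of large degree, up to a 10% window in temperature.

The proof needs saddles to exist closer than any point of low order can. A plain second moment is spoiled by the random field acting at fixed overlap, which correlates all the points there. We use the band expansion of [20] and remove that field by restricting to a subspace of bounded codimension.

For $0<q<1$ let $\ell=1-q^2$ and

$$v=\xi_1-\xi'(q^2),\qquad v_1=v-\ell\xi''(q^2),\qquad v_2=v+\ell(q^2-\ell)\xi''(q^2)-\ell^2q^2\xi'''(q^2).$$

**Lemma 3.** *For any $\xi$, suppose that $v_1,v_2>0$ and*

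$$\frac{\xi'(q^2)}{v_1}+\frac{\beta^2\ell\,\xi'(q)^2}{v_2}<\frac{v_1}{2v}.\tag{7}$$

*Then for every $\varepsilon>0$ the landscape (1) overwhelmingly has an $\varepsilon$-saddle of overlap $q$.*

*Proof.* **Conditioning.** Write $x=qX+\sqrt\ell\,\sigma$, with $\sigma\perp X$ and $|\sigma|^2=N$. Expand $U=\sum_kU_k(\sigma;q)$ in homogeneous parts. These are independent, with covariances

$$N\xi^{(k)}(qq')(\ell\ell')^{k/2}r^k/k!,\qquad r=\sigma\cdot\sigma'/N .$$

The gradient $g$ consists of the component $D=\sqrt{\ell/N}\,\partial_qV$ along the meridian, and the components of $\ell^{-1/2}\nabla_\sigma U$ orthogonal to $X$ and $\sigma$.

Condition on $U_0$, $U_1$ and their $q$-derivatives. Write $U_1=\sqrt\ell\,b_1\cdot\sigma$ and $\partial_qU_1=b_2\cdot\sigma$, and put $\hat e=b_1/|b_1|$. Condition also on $b_3=(\nabla_\sigma^2U_2)\hat e$. With probability tending to one, $|b_1|^2/N=\xi'(q^2)+o(1)$ and $\partial_qU_0=o(N)$.

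The conditioning leaves unchanged the law of all terms with $k\ge3$. It also leaves unchanged the entries of $U_2$ and $\partial_qU_2$ with both indices orthogonal to $\hat e$. Restrict $\sigma$ to be orthogonal to $b_1,b_2,b_3$. Then $g$ has three kinds of components.

* The component along $\hat e$ has mean $m_1=|b_1|$. Its fluctuating part has covariance $\xi'(q^2+\ell r)-\xi'(q^2)-\ell r\xi''(q^2)$, and hence variance $v_1$.
* The component $D$ has mean $m_2=-\beta\sqrt{\ell N}\,\xi'(q)+o(\sqrt N)$. Only terms with $k\ge2$ fluctuate, so its variance is
$$\xi_1-\ell\,\partial_q\partial_{q'}\big[\xi(qq')+\sqrt{\ell\ell'}\,\xi'(qq')\big]_{q'=q}=v_2 .$$
* The remaining components are centered, with variance $v$.

At one point all the components are independent. The first two are independent also as fields in $\sigma$, because they involve different couplings. Their covariances are series in $r$ with nonnegative coefficients and no constant or linear term. So their correlation coefficients between two points are at most $r^2$ in modulus.

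At two points, all but boundedly many of the components form pairs with covariance $\psi(r)=\xi'(q^2+\ell r)-\xi'(q^2)$. These pairs are independent of one another and of the rest.

**Moments.** Fix $\eta>0$, and let $Y$ be the average of $e^{-|g|^2/2\eta}$ over the allowed $\sigma$. For a Gaussian vector with mean $m$ and covariance $\Gamma$,

$$\mathbb E\,e^{-|g|^2/2\eta}=\det(1+\Gamma/\eta)^{-1/2}e^{-m\cdot(\Gamma+\eta)^{-1}m/2}.$$

Up to a factor independent of $N$, therefore,

$$\mathbb EY=(1+v/\eta)^{-N/2}e^{-N\alpha/2},\qquad N\alpha=\frac{m_1^2}{v_1+\eta}+\frac{m_2^2}{v_2+\eta}.$$

Put $\theta=v_1/v\le1$. Condition (7) gives $2\alpha\le\theta$ for large $N$.

For two points, use $m\cdot(\Gamma+\eta)^{-1}m=\sup_t\,[2t\cdot m-t\cdot(\Gamma+\eta)t]$. Keeping $t$ on the four components with nonzero mean bounds this below by $2N\alpha/(1+r^2)$. The overlap $r$ has density at most $C\sqrt N(1-r^2)^{(N-7)/2}$. With $\varrho=\psi(r)/(v+\eta)$, we obtain

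$$\frac{\mathbb EY^2}{(\mathbb EY)^2}\le C_\eta\sqrt N\int_{-1}^1\Big[\frac{1-r^2}{1-\varrho^2}\,e^{2\alpha r^2/(1+r^2)}\Big]^{(N-7)/2}dr .$$

The series for $\psi$ gives $|\varrho|\le(1-\theta)|r|+\theta r^2$. By convexity $\varrho^2\le(1-\theta)r^2+\theta r^4$, that is,

$$1-\varrho^2\ge(1-r^2)(1+\theta r^2).$$

Since $\ln(1+\theta r^2)\ge\theta r^2/(1+r^2)$ and $2\alpha\le\theta$, the bracket in the integral is at most 1.

By the Paley–Zygmund inequality, $Y\ge\mathbb EY/2$ with probability at least $\mathrm{const}/\sqrt N$. On that event some point has $|g|^2/N\le\eta\,[\ln(1+v/\eta)+1]$. For small $\eta$ this is below $\varepsilon/4$.

**Concentration.** Remove the conditioning. The minimum of $|g|/\sqrt N$ over all points of overlap $q$ is a Lipschitz function of the standard Gaussian couplings, with constant $\sqrt{\xi_1/N}$. It is below $\sqrt\varepsilon/2$ with probability at least $\mathrm{const}/\sqrt N$. By Gaussian concentration it is overwhelmingly below $\sqrt\varepsilon$. ∎

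*Proof of Theorem 4.* At fixed $z$ we have $\ell\sim z/s$. Uniformly for $1\le z\le4$,

$$\xi^{(k)}(q^2)\sim as^ke^{-z}\quad(k=1,2,3),\qquad\xi'(q)\sim as\,e^{-z/2}.$$

The case $z=1$ gives the limit of $T_s$. In the suprema defining $T_K$ and $T_c$, the new term is negligible away from $q=1$. Near $q=1$ the denominator in the formula for $T_K$ diverges. There also $(1-q)\zeta'(q)/q$ vanishes, while $(1-q)asq^{s-2}$ has a maximum tending to $a/e$. This proves (6).

Put $B=a\beta^2\le9/4$. In the limit, condition (7) becomes

$$\frac1{e^z-1-z}+\frac{Bz}{e^z-1+z-z^2}<\frac{e^z-1-z}{2(e^z-1)}.\tag{8}$$

For large $s$ we have $T>T_s$, so Theorem 3(b) excludes saddles with $z\le1$ and $q>0$. For $1\le z\le4$, insert $\Lambda\le y^2/4-1/2$ into (3). This bounds $\Sigma$ by a quadratic in $y$, whose coefficients converge uniformly to those of

$$\Phi=\frac{\ln z}2-\frac{y^2}4+yt-\frac{(z+1)t^2}2,\qquad t=\sqrt B\,e^{-z/2}.$$

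This function decreases in $y$ for $y>2t$. It increases in $t$ for $t<y/(z+1)$.

(a) At $z=4$ the left side of (8) is below $0.24$ and the right side is above $0.46$. By Lemma 3, the nearest $\varepsilon$-saddle has $q>0$ and $z\le4$.

For $z\ge1$ we have $2t\le(z+1)t\le3e^{-1/2}<1.82$. So $\Phi$ at $y=2$ is largest when $B=9/4$, where it equals

$$P(z)=\tfrac12\ln z-1+3e^{-z/2}-\tfrac98(z+1)e^{-z}.$$

Its derivative is a square:

$$P'(z)=\frac1{2z}\Big(1-\tfrac32ze^{-z/2}\Big)^2\ge0 .$$

Hence $P(z)\le P(4)<-0.003$ on $[1,4]$. Since $|\partial_y\Phi|\le1$ for $1.999\le y\le2$, we get $\Phi<-0.002$ for all $y\ge1.999$. Lemma 2 forbids these triples for large $s$. The nearest $\varepsilon$-saddle therefore has $y<1.999$, and any $\kappa_1<n(1.999)$ will do.

(b) Now $B\le1/4$. At $z=2$ the left side of (8) is at most $1.5/(e^2-3)<0.342$, and the right side exceeds $0.343$. So the nearest $\varepsilon$-saddle has $z\le2$.

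For $y\ge1.6$ and $1\le z\le2$, the same monotonicity in $y$ and $t$ gives

$$\Phi\le\tfrac12\ln z-0.64+0.8\,e^{-z/2}-\tfrac18(z+1)e^{-z}.$$

The derivative of the right side exceeds $\frac14-0.4\,e^{-1/2}>0$, and its value at $z=2$ is below $-0.04$. By Lemma 2, the nearest $\varepsilon$-saddle has $y<1.6$. Finally,

$$n(1.6)=(\arccos0.8-0.48)/\pi>0.052 .\qquad∎$$

## IV. Conclusions

In the weakly pinned Kob–Andersen mixture, the saddle order per particle obeys an Arrhenius lower bound at all temperatures, and the search almost never ends at a true saddle. On a weak random substrate, quasi-saddles carry an extensive set of zero modes that true saddles lack. The two conclusions of [4] therefore do not hold in the thermodynamic limit of this system.

Counting only delocalized modes does not restore a general link with $T_c$. In mean field, a small interaction of high degree leaves $T_c$ and $T_K$ almost unchanged, yet keeps the nearest saddle extensively unstable down to $T_K$. Where we can bracket the vanishing of the order, it lies within 10% of $T_s$. This temperature equals $T_c$ only for pure models.

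Some questions remain open. Theorem 1 needs the core and $c>0$, so it does not cover the unpinned mixture. Its constant $\kappa$ is far too small to describe samples of simulated size. The mean-field theorems concern the geometrically nearest saddle at arbitrarily small tolerance, not the end point of a particular algorithm. We expect its order to be extensive for all $T>T_s$ in every mixed model, but have proved this only in the range of Theorem 4.
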